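\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Analytic dynamics without a zero-temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct trigonometric polynomials whose Gibbs states for the doubling map do not converge as the temperature tends to zero. We also show that the geometric Gibbs states of $z^2+c$ fail to converge for a dense set of parameters in the boundary of the Mandelbrot set. In both cases the divergence can be forced along any prescribed sequence of temperatures. The proofs apply Talebi's method of statistical bifurcation, with inverse temperature in the role of time.
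\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a continuous map $T$ of a compact metric space and a potential $\varphi$. A \emph{Gibbs state} at inverse temperature $t>0$ is an invariant probability measure which maximizes
\[
h(\mu)+t\int\varphi\,d\mu ,
\]
where $h$ is the entropy. Suppose there is exactly one such measure $\mu_t$ for each $t$. The zero-temperature problem asks whether $\mu_t$ converges as $t\to\infty$; see the survey \cite{J}. It does for locally constant potentials on mixing subshifts of finite type \cite{Br,Le}, and for generic Lipschitz potentials of an expanding map \cite{Co}. Van Enter and Ruszel \cite{ER} found divergence in a spin model with a discontinuous interaction. Chazottes and Hochman \cite{CH} then gave a Lipschitz example on the full shift, and Bissacot, Garibaldi and Thieullen \cite{BGT} gave double-well examples. Coronel and Rivera-Letelier \cite{CR1} showed that divergence can be produced along any given sequence of temperatures, a phenomenon they call sensitive dependence.

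These constructions adjust the potential independently at infinitely many scales, which cannot be done for an analytic system. Two basic cases have, to our knowledge, remained open. The first is that of a real-analytic potential over an analytic expanding circle map, the model being a trigonometric polynomial over the doubling map. The second is that of the \emph{geometric} Gibbs states of $f_c(z)=z^2+c$, which are those of the potential $-\log|f_c'|$ on the Julia set. The closest result is again due to Coronel and Rivera-Letelier \cite{CR2}, who obtained sensitive dependence in certain analytic families of quadratic-like maps. Their construction uses two cycles with equal Lyapunov exponents, and they deform the quadratic family to arrange this. We show that convergence fails in both cases.

The method comes from Talebi's work on non-statistical rational maps \cite{Ta}. He steers a critical orbit by transversality, in order to produce different statistics at dense subsets of one closed set of parameters. A Baire argument then makes the empirical measures of a generic map oscillate. This requires no local perturbation, and the Baire argument applies to Gibbs states as well. Our task is to find the closed sets of parameters.

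\subsection*{Statement of the result}
Let $\mathcal M$ be the Mandelbrot set.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item[(A)] There is a continuous family $(\varphi_\lambda)_{\lambda\in\Lambda}$ of real trigonometric polynomials of bounded degree, indexed by a Cantor set, with the following property. Given any sequence $t_\ell\to\infty$, for Baire generic $\lambda$ the Gibbs states of $\varphi_\lambda$ for the doubling map diverge along $(t_\ell)$.
\item[(B)] Every open set meeting $\partial\mathcal M$ contains a Cantor set $\Lambda\subset\partial\mathcal M$ of Collet--Eckmann parameters with the following property. For $c\in\Lambda$ and $t>0$, the map $f_c$ has a unique geometric Gibbs state. Given any sequence $t_\ell\to\infty$, for Baire generic $c\in\Lambda$ these states diverge along $(t_\ell)$.
\end{enumerate}
\end{maintheorem}

The polynomials in (A) lie in an affine space of dimension four; we do not estimate their degree. Part (B) concerns the complex Julia set, and we make no claim about real quadratic maps on an interval.

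Section~\ref{s:bif} contains the Baire argument. In Section~\ref{s:main} the Main Theorem is reduced to two propositions, which are proved in Sections~\ref{s:trig} and~\ref{s:quad}.

\section{Statistical bifurcation of Gibbs states}\label{s:bif}

Let $\Lambda$ and $X$ be compact metric spaces. For $\lambda\in\Lambda$ and $t>0$ let $\mu_{\lambda,t}$ be a probability measure on $X$. Assume that $\lambda\mapsto\mu_{\lambda,t}$ is weak-$*$ continuous for each $t$. Fix a sequence $t_\ell\to\infty$.

\begin{definition}
Let $\mathcal B_\lambda$ be the set of all limits of sequences $\mu_{\lambda_k,t_{\ell_k}}$ with $\lambda_k\to\lambda$ and $\ell_k\to\infty$. Following \cite{Ta}, we say that $\lambda$ \emph{statistically bifurcates} toward these measures.
\end{definition}

The next statement is Talebi's genericity theorem \cite[Section 1]{Ta} in the present setting.

\begin{theorem}\label{t:baire}
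For Baire generic $\lambda$, every element of $\mathcal B_\lambda$ is an accumulation point of $(\mu_{\lambda,t_\ell})_\ell$.
\end{theorem}

\begin{proof}
Let $W$ run through a countable base of the weak-$*$ topology. The sets
\[
O_{W,n}=\{\lambda:\ \mu_{\lambda,t_\ell}\in W\text{ for some }\ell\ge n\}
\]
are open, so a generic $\lambda$ lies on the boundary of none of them. If $W$ meets $\mathcal B_\lambda$, then $\lambda\in\overline{O_{W,n}}$ for all $n$. For generic $\lambda$ it follows that $\lambda\in O_{W,n}$ for all $n$.
\end{proof}

\begin{definition}
A family $(\mu_{\lambda,t})$, continuous in $\lambda$, has \emph{two dense phases} if there are disjoint compact sets of measures $\mathcal N_0,\mathcal N_1$ with the following property. For $i=0,1$ there is a dense set of $\lambda$ for which all accumulation points of $\mu_{\lambda,t}$ as $t\to\infty$ lie in $\mathcal N_i$.
\end{definition}

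In that case every $\mathcal B_\lambda$ meets both $\mathcal N_0$ and $\mathcal N_1$, so Theorem~\ref{t:baire} gives:

\begin{corollary}\label{c:phases}
If the family has two dense phases, then $(\mu_{\lambda,t_\ell})_\ell$ diverges for Baire generic $\lambda$.
\end{corollary}

\section{Proof of Main Theorem}\label{s:main}

Let $Tx=2x$ on $\mathbb R/\mathbb Z$. Recall that a Lipschitz potential has a unique Gibbs state for each $t$, and that this state depends continuously on the potential.

\begin{proposition}\label{p:trig}
There is a continuous map from a Cantor set into a four-dimensional affine space of real trigonometric polynomials such that the corresponding Gibbs states for $T$ have two dense phases.
\end{proposition}

A parameter $c$ is \emph{Misiurewicz} if $0$ is strictly preperiodic under $f_c$.

\begin{proposition}\label{p:quad}
Every neighbourhood of a Misiurewicz parameter $c_0\ne-2$ contains a Cantor set $\Lambda\subset\partial\mathcal M$ of Collet--Eckmann parameters on which the geometric Gibbs states exist, are unique, depend continuously on $c$, and have two dense phases.
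\end{proposition}

\begin{proof}[End of proof of Main Theorem]
Misiurewicz parameters are dense in $\partial\mathcal M$, which has no isolated point. Apply Corollary~\ref{c:phases} to the families given by the two propositions.
\end{proof}

\section{Two dense phases for trigonometric polynomials}\label{s:trig}

As in \cite{CH,CR1}, two disjoint invariant sets of equal ground energy compete for the Gibbs state. Here the low-temperature pressure of each set is governed by the orbit of one point, which plays the part of a critical orbit. Four linear parameters let us prescribe both orbits while keeping the ground energies equal.

\subsection{The family}
Let $\Sigma=\{0,1\}^{\mathbb N}$. A binary word determines a cylinder in $\Sigma$ and a closed dyadic interval, and we use the same symbol for both. For $i,e\in\{0,1\}$ put
\[
v_0=000010,\qquad v_1=000011,\qquad w_{i,e}=v_i\,01\,e .
\]
For $0\le j\le8$ let $G_{i,e,j}$ be the cylinder of the word $w_{i,e}v_i$ with its first $j$ letters deleted, and let $G_i=\bigcup_{e,j}G_{i,e,j}$. The word $00001$ occurs in $w_{i,e}v_i$ only at the start of the two copies of $v_i$. Hence these $36$ cylinders are disjoint. Moreover, the shift maps $G_{i,e,j}$ onto $G_{i,e,j+1}$ for $j<8$, and the image of $G_{i,e,8}$ meets only $G_{i,0,0}$ and $G_{i,1,0}$ among them.

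Let $q=2^9$ and $\pi(\omega)=\sum_{k\ge1}\omega_kq^{-k}$. Let $\pi_i(\omega)$ be the point with binary expansion $w_{i,\omega_1}w_{i,\omega_2}\cdots$. Then $\pi_i-\pi$ is constant. The compact invariant sets $\Omega_i=\bigcup_{j=0}^8T^j\pi_i(\Sigma)$ are disjoint.

Let $Y_i$ be the interval of the word $v_i01$, and let $\tau_{i,e}:Y_i\to Y_i$ be the inverse branch of $T^9$ which prefixes $w_{i,e}$. The interval $T^j\tau_{i,e}Y_i$ lies in the interior of $G_{i,e,j}$. Given $\varphi$, write $S_n\varphi$ for its Birkhoff sums and $\Phi_{i,e}=S_9\varphi\circ\tau_{i,e}$.

Finally, for $\gamma\in\Sigma$ define a cost function on $\Sigma$ by
\[
\kappa_\gamma(1\omega)=(\pi(\omega)-\pi(\gamma))^+,\qquad
\kappa_\gamma(0\omega)=(\pi(\gamma)-\pi(\omega))^+ .
\]

\begin{lemma}\label{l:family}
There is a continuous map $(\gamma_0,\gamma_1)\mapsto\varphi$ from $\Sigma^2$ into a four-dimensional affine space of real trigonometric polynomials such that:
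\begin{enumerate}
\item[(a)] $\varphi\le2$ everywhere, and $\varphi\le-39$ outside the interiors of the intervals $G_{i,e,j}$;
\item[(b)] $|\Phi_{i,e}'|\le2$ on $Y_i$;
\item[(c)] for every shift-invariant probability measure $m$ on $\Sigma$,
\[
-2\int\kappa_{\gamma_i}\,dm\le\int S_9\varphi\circ\pi_i\,dm\le-\frac12\int\kappa_{\gamma_i}\,dm .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bousch's construction of Sturmian coboundaries \cite{Bo}. Put $g_i=\pi_i(\gamma_i)$. For $y\in Y_i$ let $e(y)=1$ if $y<g_i$ and $e(y)=0$ otherwise, and let $\theta(y)=\tau_{i,e(y)}(y)$. Given a $C^1$ function $\varphi$, let $u_i$ be a primitive on $Y_i$ of
\[
u_i'(y)=\sum_{k\ge0}q^{-k}\,\Phi'_{i,e(\theta^ky)}(\theta^ky),
\]
and set $F_{i,e}=\Phi_{i,e}+u_i\circ\tau_{i,e}-u_i$. This function is Lipschitz, and its derivative vanishes almost everywhere on the interval $\{y:e(y)=e\}$. So it equals $F_{i,e}(g_i)$ on that interval.

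The four numbers $L_{i,e}(\varphi)=F_{i,e}(g_i)$ are linear in $\varphi$ and are bounded by a uniform multiple of $\|\varphi\|_{C^1}$. They are continuous in $g_i$ by dominated convergence, since only countably many $\theta$-orbits contain $g_i$.

Choose smooth functions $0\le\psi_{i,e}\le1$, supported in $G_{i,e,0}$ and equal to $1$ on $\tau_{i,e}Y_i$. The matrix $\bigl(L_{i,e}(\psi_{i',e'})\bigr)$ is the identity. Choose also a smooth function $\psi\le0$, equal to $-40$ outside the interiors of the $G_{i,e,j}$, such that
\[
\psi(\tau_{i,e}y)=-ey,\qquad \psi(T^j\tau_{i,e}y)=0\qquad(y\in Y_i,\ 1\le j\le8).
\]
Since $Y_i\subset[0,1/16]$, we have $|L_{i,e}(\psi)|<1/2$.

Approximate these five functions within a small $\delta$ in the $C^1$ norm by real trigonometric polynomials $\tilde\psi,\tilde\psi_{i,e}$. For every $(\gamma_0,\gamma_1)$ there is then a unique
\[
\varphi=\tilde\psi+\sum_{i,e}s_{i,e}\tilde\psi_{i,e}
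\]
with all $L_{i,e}(\varphi)=0$. Its coefficients are continuous in $(\gamma_0,\gamma_1)$ and satisfy $|s_{i,e}|\le1$. This gives (a). It also gives $\Phi'_{i,e}=-e+O(\delta)$, hence (b) and $|u_i'|\le2$. Therefore
\[
-2\le(F_{i,1}-F_{i,0})'\le-\tfrac12
\]
almost everywhere. Now $F_{i,1}$ vanishes for $y\le g_i$, and $F_{i,0}$ vanishes for $y\ge g_i$. It follows that
\[
-2\kappa_{\gamma_i}(e\omega)\le F_{i,e}(\pi_i(\omega))\le-\tfrac12\kappa_{\gamma_i}(e\omega).
\]
Integration against $m$ removes the coboundary and gives (c).
\end{proof}

\subsection{The larger pressure wins}
For $\varphi$ as in Lemma~\ref{l:family}, let $\mu_t$ be its Gibbs state and $P(t)$ the pressure of $t\varphi$. Put
\[
p_i(t)=\frac19\sup_m\Bigl(h(m)+t\int S_9\varphi\circ\pi_i\,dm\Bigr).
\]
This is the pressure of $t\varphi$ on $\Omega_i$, so $p_i(t)\le P(t)$. The measure $\mu_t$ has no atoms, and we also regard it as a measure on $\Sigma$.

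\begin{lemma}\label{l:select}
There is an absolute constant $C$ such that, whenever $p_0(t)>p_1(t)\ge0$,
\[
\mu_t(\Sigma\setminus G_0)\le\frac{Ce^{-t}}{p_0(t)-p_1(t)} .
\]
The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
Write $p_i=p_i(t)$. Let $\tau$ run through the compositions of $r$ of the maps $\tau_{i,0},\tau_{i,1}$. By (b), the function $S_{9r}\varphi\circ\tau$ varies by less than $1$ on $Y_i$. The sums $\sum_\tau\inf e^{tS_{9r}\varphi\circ\tau}$ are supermultiplicative in $r$ and have exponential growth rate $9p_i$. Hence
\begin{equation}\label{e:runs}
\sum_\tau\sup_{Y_i}e^{tS_{9r}\varphi\circ\tau}\le e^{t}e^{9rp_i}.
\end{equation}

We estimate the pressure of $\Psi=t\varphi+(p_0-p_1)\mathbf 1_{\Sigma\setminus G_0}$ on $\Sigma$. Call a time \emph{bad} for an orbit if the orbit is then outside $G_0\cup G_1$. Cut the orbit after each bad time.

Before its last time, a piece of length $\ell$ stays in a single $G_i$. Between its first and last visits to $G_{i,0,0}\cup G_{i,1,0}\subset Y_i$ it follows one of the compositions $\tau$, with $9r\le\ell-1$; take $r=0$ if there is no such visit. There remain at most $17$ times at which $\varphi\le2$, and the bad time, at which $\varphi\le-39$. The second term of $\Psi$ contributes $p_0-p_1$ if $i=0$, and $\ell(p_0-p_1)$ if $i=1$. Use \eqref{e:runs} and $p_1\ge0$, and sum $\sup e^{S_\ell\Psi}$ over the possible words of a piece of length $\ell$. The result is at most $Ce^{-t}e^{\ell p_0}$.

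An unfinished last piece obeys the same bound with a constant depending on $t$. Summing over the possible sets of bad times, we find that the $n$th partition function of $\Psi$ is $O\bigl(e^{np_0}(1+Ce^{-t})^n\bigr)$. The variational principle, applied to $\mu_t$, gives
\[
P(t)+(p_0-p_1)\,\mu_t(\Sigma\setminus G_0)\le p_0+Ce^{-t}.
\]
Since $P(t)\ge p_0$, the lemma follows.
\end{proof}

\subsection{Two kinds of thresholds}
Given positive integers $a_1,a_2,\dots$, define the standard words
\[
s_{-1}=1,\qquad s_0=0,\qquad s_k=s_{k-1}^{a_k}s_{k-2}.
\]
They converge to a characteristic Sturmian word $s$. We need two classical facts.
\begin{itemize}
\item Every shift $x$ of $s$ satisfies $0s\le x\le1s$ in the lexicographic order \cite[Chapter 2]{Lo}. Equivalently, $\kappa_s$ vanishes on the orbit of $s$.
\item If $(a_k)$ is bounded, then for some $K$ the word $s$ contains no $K$th power of a non-empty word \cite{Mi}.
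\end{itemize}
Let $\Gamma\subset\Sigma$ be the closure of the set of these words $s$. It is a Cantor set. Let $\Gamma_{\rm bd}$ consist of the words $s$ with $(a_k)$ bounded. Let $\Gamma_{\rm per}$ consist of the periodic words $s_k^\infty$ with $k\ge1$; letting $a_{k+1}\to\infty$ shows that they lie in $\Gamma$. Both sets are dense in $\Gamma$, because $s_k$ is a prefix of $s$.

\begin{lemma}\label{l:slow}
If $\gamma_i\in\Gamma_{\rm bd}$, then $0\le p_i(t)=O(1/\log t)$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_i$. An invariant measure on the orbit closure of $\gamma$ has zero cost, so $p_i\ge0$.

Let $m$ be any invariant measure, and let $Z$ be the cylinder of the first $n$ letters of $\gamma$. Two visits to $Z$ at most $n/K$ apart would produce a $K$th power in $\gamma$. Thus $m(Z)\le K/n$.

Let $Q=\{e\omega:\omega\notin Z,\ \kappa_\gamma(e\omega)>0\}$ and $\beta=m(Q)$. On $Q$ we have $\kappa_\gamma\ge q^{-n}/2$. If $\omega\notin Z$, the letter $e$ is determined by $\omega$ and by whether $e\omega\in Q$. The entropy of $m$ is the conditional entropy of $e$ given $\omega$, so
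\[
h(m)\le H(\beta)+\frac Kn\log2,\qquad H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta).
\]
By Lemma~\ref{l:family}(c),
\[
9p_i(t)\le\frac Kn+\max_\beta\Bigl(H(\beta)-\frac{t\beta}{4q^n}\Bigr)=\frac Kn+\log\bigl(1+e^{-t/(4q^n)}\bigr).
\]
Take $n=\lfloor\frac12\log_qt\rfloor$.
\end{proof}

\begin{lemma}\label{l:fast}
If $\gamma_i\in\Gamma_{\rm per}$, then $p_i(t)\log t\to\infty$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_i=w^\infty$ with $w=s_k$, and let $v=s_{k-1}$. The characteristic word given by $(a_1,\dots,a_k,a,2,2,\dots)$ begins with $w^avw^a$. Letting $a\to\infty$, we see that $\kappa_\gamma$ vanishes on all shifts of $w^jvw^\infty$, for every $j$.

Let $\Sigma_n$ be the subshift formed by the shifts of infinite concatenations of the $n$ blocks $vw^j$, $n\le j<2n$. Each of its points shares its first $n$ letters with a shift of $w^{2n}vw^\infty$. So $\kappa_\gamma\le Cq^{-n}$ on $\Sigma_n$.

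The words $w$ and $v$ are the images of $0$ and $1$ under a composition of the injective substitutions $0\mapsto0^a1$, $1\mapsto0$. Hence different finite sequences of blocks give different words, and $\Sigma_n$ has entropy at least $\log n/(|v|+2n|w|)$. Applying Lemma~\ref{l:family}(c) to a measure of maximal entropy of $\Sigma_n$ gives
\[
9p_i(t)\ge\frac{\log n}{|v|+2n|w|}-2Ctq^{-n}.
\]
Take $n=\lceil2\log_qt\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trig}]
Restrict the family of Lemma~\ref{l:family} to $\Lambda=\Gamma\times\Gamma$. Let $\mathcal N_i$ be the set of invariant probability measures on $\Omega_i$. On the dense set $\Gamma_{\rm per}\times\Gamma_{\rm bd}$, Lemmas~\ref{l:slow} and~\ref{l:fast} give $p_0(t)-p_1(t)\ge1/\log t$ for large $t$. By Lemma~\ref{l:select}, $\mu_t(G_0)\to1$. An invariant measure giving full mass to $G_0$ is supported on $\Omega_0$, so all accumulation points of $\mu_t$ lie in $\mathcal N_0$. Likewise they lie in $\mathcal N_1$ on the dense set $\Gamma_{\rm bd}\times\Gamma_{\rm per}$.
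\end{proof}

\section{Two dense phases for quadratic polynomials}\label{s:quad}

From \cite{CR2} we take the idea of making low-temperature Gibbs states follow the critical orbit. We avoid the need for two cycles with equal exponents as follows. The critical orbit alternates between a cycle $A$ with large exponent and one of two cycles $B_0,B_1$ with small exponents. The lengths of the visits are tuned so that the growth of the derivative is the same whichever $B_i$ is used.

Write $J_c$ for the Julia set, $\chi(\mu)=\int\log|2z|\,d\mu$, and $\chi(O)$ for the exponent of a cycle $O$. Let $\chi_{\inf}(c)$ be the infimum of $\chi$, and $P_c(t)$ the supremum of $h-t\chi$, over the invariant probability measures on $J_c$. For $c\in\mathcal M$ we have $|z|\le2$ on $J_c$. We use the following results, in which $t>0$.
\begin{enumerate}
\item[(F1)] $P_c(t)$ is the supremum of the pressures of the compact invariant expanding subsets of $J_c$. In particular it is lower semi-continuous in $c$. For all $y$ outside a set of Hausdorff dimension zero, it equals $\limsup\frac1n\log\sum_{f_c^n(z)=y}|Df_c^n(z)|^{-t}$ \cite{PRS2}.
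\item[(F2)] If $f_c$ is Collet--Eckmann, then $\chi_{\inf}(c)$ is positive and is the infimum of the exponents of cycles \cite{PRS1}. If also $P_c(t)>-t\chi_{\inf}(c)$, there is a unique geometric Gibbs state $\mu_{c,t}$ \cite{PR}.
\item[(F3)] Entropy is upper semi-continuous in the pair $(c,\mu)$ \cite{N,Y}.
\item[(F4)] If $f_{c_1}^n(c_1)$ is a repelling periodic point with continuation $\alpha(c)$, then $f_c^n(c)-\alpha(c)$ has a simple zero at $c_1$ \cite{DH}.
\end{enumerate}

Fix a Misiurewicz parameter $c_0\ne-2$, and put
\[
f=f_{c_0},\qquad\chi_0=\chi_{\inf}(c_0),\qquad\chi_*=\tfrac34\chi_0,\qquad\chi_1=\tfrac78\chi_0 .
\]
Let $A$ be the cycle on which the critical orbit of $f$ lands, and fix $\alpha\in A$.

\subsection{Connecting orbits}
The postcritical set of $f$ has $k\ge3$ elements, because $c_0\neq-2$. Its preimage has $2k-1>k+1$ elements. So some iterated preimage of $\alpha$ lies outside the orbit of $0$ and never hits $0$. Its own iterated preimages are dense in the Julia set. Every cycle other than $A$ is disjoint from the orbit of $0$. It follows that each periodic point has a non-periodic backward orbit which avoids $0$ and converges to any given cycle.

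By (F2) there is a cycle with exponent less than $2\chi_*$. Cycles shadowing a homoclinic orbit of it provide infinitely many more. Choose two of them, $B_0$ and $B_1$, different from $A$.

Take a backward orbit $(y_b)$ of $\alpha$ which avoids $0$ and converges to $B_i$. Take also a backward orbit of a point $\beta_i\in B_i$ which converges to $A$. Let $g_a$ be the corresponding branch of $f^{-a}$, defined on a fixed small disc about $\beta_i$. Let $N$ be a common period of the three cycles. We restrict $a$ and $b$ to large integers in the residue classes modulo $N$ for which $g_a(\beta_i)\to\alpha$ and $y_b\to\beta_i$. The point $x=x_{i,a,b}=g_a(y_b)$ then satisfies
\begin{equation}\label{e:conn}
\begin{gathered}
f^{a+b}(x)=\alpha,\qquad 0<|x-\alpha|\le Ce^{-\sigma a},\\
\dist(f^j(x),A)\le Ce^{-\sigma(a-j)}\quad(0\le j\le a),\\
\dist(f^{a+j}(x),B_i)\le Ce^{-\sigma(b-j)}\quad(0\le j\le b),
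\end{gathered}
\end{equation}
with constants $C,\sigma>0$. The orbits of all these points avoid a fixed neighbourhood of $0$. Choose $\varrho>0$ such that they, the three cycles and $c_0$ all lie in
\[
K=\{z\in J_{c_0}:\ |f^n(z)|\ge2\varrho\text{ for all }n\ge0\}.
\]

\begin{lemma}\label{l:exp}
There is $C_0\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] If $|f^n(z)|\le\varrho$, then $|Df^n(z)|\ge2C_0^{-1}e^{n\chi_0}$.
\item[(b)] For each $r\in(0,\varrho]$ there are a neighbourhood $U_r$ of $c_0$ and a constant $C_r$ such that, if $c\in U_r$ and $r\le|f_c^j(z)|\le2$ for $0\le j<n$, then $|Df_c^n(z)|\ge C_r^{-1}e^{n\chi_1}$. If also $|f_c^n(z)|\le\varrho$, one can replace $C_r$ by $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All inverse branches of $f^n$ are univalent on $B(0,2\varrho)$. By Koebe's theorem we may assume that $f^n(z)=0$, and it suffices to treat large $n$. Fix $m$ with $f^m(B(0,\varrho/2))\supset J_{c_0}$, and choose $y\in B(0,\varrho/2)$ with $f^m(y)=z$. Since $f$ is subhyperbolic, for large $n$ the branch of $f^{-n-m}$ sending $0$ to $y$ maps $\overline B(0,\varrho)$ into $B(0,\varrho)$. At its fixed point, $|Df^{n+m}|$ is at least $e^{(n+m)\chi_0}$. By Koebe's theorem it is at most $C4^m|Df^n(z)|$.

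(b) There are $n_r$ and $U_r$ such that all the orbit segments in question with $n\ge n_r$ satisfy $|Df_c^n(z)|\ge e^{n\chi_1}$. Otherwise a limit of their empirical measures would be an $f$-invariant measure on $J_{c_0}$ with exponent at most $\chi_1<\chi_0$. For $n<n_r$ the first assertion is trivial. The second follows from (a) by compactness, after shrinking $U_r$.
\end{proof}

In particular $K$ is expanding. On a small closed disc $\Delta\subset U_\varrho$ about $c_0$ it has a uniformly H\"older holomorphic motion $h_c$ conjugating $f$ to $f_c$ \cite{Sh}. We may assume $|h_c|>\varrho$. Write $\alpha(c)$, $A(c)$, $B_i(c)$ for the continuations. The estimates \eqref{e:conn} hold for $h_c(x)$ and $f_c$, with constants independent of $c\in\Delta$.

\subsection{Passing near the critical point}
Let $\mathcal K$ be the set of $c\in\Delta\cap\mathcal M$ with $|f_c^n(c)|\ge\varrho$ for all $n\ge0$. Put
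\[
D_n=|Df_c^n(c)|,\qquad E_c(n)=\tfrac12\log D_n-n\chi_* .
\]
For $c\in\mathcal K$, Lemma~\ref{l:exp} gives $D_n/D_j\ge C_\varrho^{-1}e^{(n-j)\chi_1}$ for $j\le n$. So $f_c$ is Collet--Eckmann, and $J_c$ is its filled Julia set.

We use bound periods, as in \cite{BC}. There is $\eta>0$, independent of $c\in\mathcal K$, such that $0<|y-c|D_n\le4\eta$ implies, for $0\le j\le n$,
\begin{equation}\label{e:dist}
\begin{gathered}
\frac{|f_c^j(y)-f_c^j(c)|}{|y-c|D_j}\in[\tfrac12,2],\qquad\frac{|Df_c^j(y)|}{D_j}\in[\tfrac12,2],\\
|f_c^j(y)-f_c^j(c)|\le\tfrac\varrho2e^{-(n-j)\chi_1}.
\end{gathered}
\end{equation}
This follows by induction on $j$ from the expansion above and the identity
\[
f_c^j(y)-f_c^j(c)=(y-c)\prod_{l<j}\bigl(f_c^l(y)+f_c^l(c)\bigr).
\]

Let $r_0=\min(\varrho/2,\sqrt\eta)$. For $0<|z|<r_0$, let $p=p(z)$ be the least integer with $|z|^2D_p\ge\eta$. Then $|z|^2D_p\le4\eta$, and $p(z)\to\infty$ as $z\to0$, uniformly in $c$. Call $z,f_c(z),\dots,f_c^p(z)$ the \emph{bound segment} of $z$. By \eqref{e:dist}, all its points except $z$ have modulus at least $\varrho/2$, and
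\begin{equation}\label{e:bound}
\bigl|\log|Df_c^{p+1}(z)|-(p+1)\chi_*-E_c(p)\bigr|\le C_1
\end{equation}
with a uniform constant $C_1$.

\begin{lemma}\label{l:loops}
We have $\chi(A)\ge2\chi_0$. Moreover, if $c\in\mathcal K$ and $\liminf E_c(n)<\infty$, then $P_c(t)>-t\chi_*$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $c\in\mathcal K$. Choose $m$ such that $0\in f_c^m(B(y,\eta/2))$ for every $y\in J_c$. By \eqref{e:dist}, the image of $B(c,\eta/D_n)$ under $f_c^n$ contains $B(f_c^n(c),\eta/2)$. Hence, with $m_n=n+1+m$, there are points $z_n$ such that
\[
|z_n|^2D_n\le\eta,\qquad f_c^{m_n}(z_n)=0,\qquad|Df_c^{m_n}(z_n)|\le CD_n^{1/2}.
\]
For $c=c_0$, comparison with Lemma~\ref{l:exp}(a) gives the first assertion.

Let $\phi_n$ be the branch of $f_c^{-m_n}$ on $B(0,\varrho)$ sending $0$ to $z_n$, and let $V=\overline B(0,\varrho/2)$. The image of $\phi_n$ omits the critical point $0$, while $z_n\to0$. By Koebe's theorem the compact sets $\phi_n(V)$ converge to $\{0\}$. We can therefore select infinitely many $n$, with $E_c(n)$ bounded above, for which these sets are disjoint and contained in $V$. For such $n$ we have $|\phi_n'|\ge C^{-1}e^{-m_n\chi_*}$ on $V$.

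Given $t$, there are consequently a finite set $I$ of selected indices and a number $P'>-t\chi_*$ with
\[
\sum_{n\in I}e^{-m_nP'}\inf_V|\phi_n'|^t>1 .
\]
Different compositions of these branches with the same total time $k$ send a point $y\in V$ to different points of $f_c^{-k}(y)$. Thus $\sum_ke^{-kP'}\sum_{f_c^k(z)=y}|Df_c^k(z)|^{-t}$ diverges, and $P_c(t)\ge P'$ by (F1).
\end{proof}

Put $E_0=\log C_0+C_1+1$. By Lemma~\ref{l:loops}, $E_{c_0}(n)\to\infty$. Choose $n_0$ with $E_{c_0}(n)>E_0$ for $n\ge n_0$. Then choose $r\le r_0$ such that $0<|z|<r$ implies $p(z)\ge n_0$. Finally shrink $\Delta$ so that it lies in $U_r$ and in the given neighbourhood of $c_0$, the three cycles move in disjoint sets, and
\[
0<\chi(B_i(c))<2\chi_*<\chi(A(c))\qquad(c\in\Delta).
\]

\begin{lemma}\label{l:gap}
Let $c\in\mathcal K$ satisfy $E_c(n)\ge E_0$ for all $n\ge n_0$. Then $\chi(\mu)>\chi_*$ for every invariant probability measure $\mu$ on $J_c$.
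\end{lemma}

\begin{proof}
We may assume that $\mu$ is ergodic. If $\mu(B(0,r))=0$, then $\chi(\mu)\ge\chi_1$ by Lemma~\ref{l:exp}(b). Otherwise cut a typical orbit at its visits to $B(0,r)$; it never hits $0$, which is not periodic. Each piece is a bound segment followed by a segment as in the last assertion of Lemma~\ref{l:exp}(b). By \eqref{e:bound} and the choice of $E_0$, a piece of length $\ell$ has derivative at least $e^{\ell\chi_*+1}$. Birkhoff's theorem gives $\chi(\mu)\ge\chi_*+\mu(B(0,r))$.
\end{proof}

\subsection{Steering the critical orbit}

\begin{lemma}\label{l:cantor}
There is a continuous injection $\omega\mapsto c(\omega)$ of $\Sigma$ into $\mathcal K\cap\partial\mathcal M$ such that, for $c=c(\omega)$:
\begin{enumerate}
\item[(a)] $E_c(n)\ge E_0$ for $n\ge n_0$, and $\liminf E_c(n)<\infty$;
\item[(b)] $\frac1n\sum_{j<n}\dist\bigl(f_c^j(c),A(c)\cup B_0(c)\cup B_1(c)\bigr)\to0$, uniformly in $\omega$;
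\item[(c)] if $\omega$ is eventually equal to $i$, then $\frac1n\sum_{j<n}\dist\bigl(f_c^j(c),A(c)\cup B_i(c)\bigr)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u(c)=\frac12\chi(A(c))-\chi_*>0$ and $v_i(c)=\chi_*-\frac12\chi(B_i(c))\in(0,\chi_*)$. By \eqref{e:conn} there is $C_2$ such that, for $c\in\Delta$, $x=x_{i,a,b}$ and $0\le j\le a+b$,
\begin{gather}
\Bigl|\tfrac12\log|Df_c^j(h_cx)|-j\chi_*-\min(j,a)u(c)+(j-a)^+v_i(c)\Bigr|\le C_2-1,\label{e:profile}\\
\sum_{l<a+b}\dist\bigl(f_c^l(h_cx),A(c)\cup B_i(c)\bigr)<C_2.\label{e:near}
\end{gather}

For each finite binary word $w$ we construct a Misiurewicz parameter $c_w$, an integer $n_w$ with $f_{c_w}^{n_w}(c_w)=\alpha(c_w)$, and a closed disc $\Delta_w\subset\Delta$ centred at $c_w$. On $\Delta_w$ we require
\begin{equation}\label{e:ind}
\begin{gathered}
|f_c^j(c)|>\varrho\quad(j\le n_w),\qquad E_c(j)>E_0\quad(n_0\le j\le n_w),\\
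E_c(n_w)>E_0+C_2 .
\end{gathered}
\end{equation}
For the empty word take $c_0$, a suitable large integer and a small disc.

Suppose $w$ has been treated, and let $i\in\{0,1\}$. Consider the concave function
\[
\ell(j)=E_{c_w}(n_w)+\min(j,a)u(c_w)-(j-a)^+v_i(c_w).
\]
For large $a$, choose $b$ in its residue class so that
\[
E_0+2C_2<\ell(a+b)\le E_0+2C_2+N\chi_* .
\]
Then $b$ is comparable to $a$. By (F4), \eqref{e:conn} and Rouch\'e's theorem, the equation
\[
f_c^{n_w}(c)=h_c(x_{i,a,b})
\]
has a solution $c_{wi}\ne c_w$ whose distance to $c_w$ is exponentially small in $a$. Put $n_{wi}=n_w+a+b$. At this time the orbit of $c_{wi}$ lands on $\alpha(c_{wi})$.

Since $(a+b)|c_{wi}-c_w|\to0$, inequality \eqref{e:profile} shows that, for large $a$,
\[
|E_{c_{wi}}(n_w+j)-\ell(j)|<C_2\qquad(0\le j\le a+b).
\]
Both end values of $\ell$ exceed $E_0+C_2$, so \eqref{e:ind} holds for the word $wi$ at $c=c_{wi}$. Using \eqref{e:near}, at this parameter we also have
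\begin{equation}\label{e:extra}
\begin{gathered}
E_c(n_{wi})<E_0+3C_2+N\chi_*,\\
\sum_{n_w\le j<n_{wi}}\dist\bigl(f_c^j(c),A(c)\cup B_i(c)\bigr)<C_2 .
\end{gathered}
\end{equation}
We may arrange that $a\ge|w|$, and that $c_{w0}$ and $c_{w1}$ are distinct interior points of $\Delta_w$. Take disjoint discs $\Delta_{wi}\subset\Delta_w$, of radius less than $2^{-|w|}$, on which the open conditions \eqref{e:ind} and \eqref{e:extra} persist.

Let $c(\omega)$ be the intersection point of the discs along $\omega$. It is a limit of Misiurewicz parameters, so it lies in $\partial\mathcal M$. By \eqref{e:ind} and \eqref{e:extra} it lies in $\mathcal K$ and satisfies (a). Only $O(\sqrt n)$ stages of the construction begin before time $n$, so \eqref{e:extra} also gives (b) and (c).
\end{proof}

Let $\Lambda=c(\Sigma)$. For $c\in\Lambda$, Lemma~\ref{l:gap} gives $\chi_{\inf}(c)\ge\chi_*$, and Lemma~\ref{l:loops} gives
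\begin{equation}\label{e:pressure}
-t\chi_*<P_c(t)\le\log2-t\chi_{\inf}(c)\qquad(t>0).
\end{equation}
Hence $\chi_{\inf}(c)=\chi_*$. By (F2), the state $\mu_{c,t}$ exists and is unique for every $t>0$.

\subsection{Limits of Gibbs states}
The exponent is not a continuous function of the measure. The next lemma computes the defect; compare the analysis for interval maps in \cite{DT}. We write $|\mu|$ for the total mass, and we extend $\chi$ linearly to finite measures.

\begin{lemma}\label{l:split}
Let $c_k\to c$ in $\Lambda$, and let $\mu_k$ be $f_{c_k}$-invariant probability measures on $J_{c_k}$ converging to $\mu$. After passing to a subsequence, $\mu$ is a sum $\mu'+\mu''$ of non-negative $f_c$-invariant measures on $J_c$, where $\mu''$ is supported on $A(c)\cup B_0(c)\cup B_1(c)$ and
\[
\chi(\mu_k)\to\chi(\mu')+\tfrac12\chi(\mu''),\qquad\tfrac12\chi(\mu'')\ge\chi_*|\mu''| .
\]
If all $c_k$ equal $c(\omega)$ and $\omega$ is eventually equal to $i$, then $\mu''$ is supported on $A(c)\cup B_i(c)$.
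\end{lemma}

\begin{proof}
For $0<s\le r$ put
\[
\nu_k^s=\int_{|z|<s}\ \sum_{j=0}^{p(z)}\delta_{f_{c_k}^j(z)}\,d\mu_k(z).
\]
Bound segments along an orbit do not overlap. Passing to the natural extension, we obtain $\nu_k^s\le\mu_k$. The difference $\mu_k-\nu_k^s$ is supported in $\{|z|\ge s\}$. Also $\mu_k(B(0,s))\le\varepsilon_s$, where $\varepsilon_s\to0$ as $s\to0$, because the bound segments become uniformly long.

Take a subsequence along which $\chi(\mu_k)$ converges and $\nu_k^s\to\nu^s$ for each $s$ in a sequence decreasing to $0$. The measures $\nu^s$ decrease to a measure $\mu''\le\mu$. It is invariant, since $\nu_k^s$ differs from its image by at most $2\varepsilon_s$ in total variation. The assertions about its support follow from \eqref{e:dist} and Lemma~\ref{l:cantor}(b),(c). Put $\mu'=\mu-\mu''$.

Let $L(z)=\log\max(|2z|,\varrho)$. Over a bound segment, the sum of $L$ is $\log D_p+O(1)$, while the sum of $\log|2z|$ is $\frac12\log D_p+O(1)$. By \eqref{e:bound}, the latter sum is at least $(p+1)\chi_*$. Therefore
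\[
\chi_*|\nu_k^s|\le\chi(\nu_k^s)=\frac12\int L\,d\nu_k^s+O(\varepsilon_s).
\]
Let $k\to\infty$ and then $s\to0$. The left side tends to $\chi_*|\mu''|$ and the right side to $\frac12\chi(\mu'')$. Finally, $\chi(\mu_k-\nu_k^s)\to\chi(\mu-\nu^s)$ as $k\to\infty$. This tends to $\chi(\mu')$ as $s\to0$, by monotone convergence applied to $\log4-\log|2z|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quad}]
We first prove continuity. Fix $t$, let $c_k\to c$ in $\Lambda$, and suppose that $\mu_{c_k,t}\to\mu$. Write $\mu=\mu'+\mu''$ as in Lemma~\ref{l:split}. The part $\mu''$ carries no entropy. So (F1) and (F3) give, along the subsequence,
\[
P_c(t)\le\liminf_kP_{c_k}(t)\le|\mu'|\,P_c(t)-t\chi_*|\mu''| .
\]
By \eqref{e:pressure} this forces $\mu''=0$. The same estimates then give $h(\mu)-t\chi(\mu)\ge P_c(t)$, so $\mu=\mu_{c,t}$.

Now let $c=c(\omega)$, with $\omega$ eventually equal to $i$. By \eqref{e:pressure},
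\[
\chi_*\le\chi(\mu_{c,t})\le\chi_*+\frac{\log2}{t}.
\]
Let $\mu=\mu'+\mu''$ be an accumulation point of $\mu_{c,t}$ as $t\to\infty$. By Lemma~\ref{l:split},
\[
\chi_*=\chi(\mu')+\tfrac12\chi(\mu'')\ge\chi(\mu')+\chi_*|\mu''| .
\]
Lemma~\ref{l:gap} forces $\mu'=0$. Hence $\mu$ is the unique invariant probability measure $\nu_i(c)$ on $A(c)\cup B_i(c)$ with exponent $2\chi_*$.

The measure $\nu_i(c)$ depends continuously on $c$ and gives positive mass to $B_i(c)$. So the sets $\mathcal N_i=\{\nu_i(c):c\in\Lambda\}$ are compact and disjoint. For each $i$, the sequences eventually equal to $i$ are dense in $\Sigma$. The family therefore has two dense phases.
\end{proof}

\end{document}
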